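\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\eps{\varepsilon}
\def\Nm{\nabla_\mu}
\def\WW{W^{1,p}_\mu(X;\RR^m)}
\def\Rc{\mathcal R}
\def\Kc{\mathcal K}
\def\Qc{\mathcal Q}
\def\mm{{\rm m}}
\def\Lip{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The optimal exponent for relaxation of unbounded integrals]{The optimal range of exponents for the relaxation of nonconvex unbounded integrals in Cheeger-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a metric measure space of dimension $\kappa$, we represent the relaxation and the $\Gamma$-limits of $p$-coercive, nonconvex, extended-valued integrals with general growth when $p>\kappa-1$. No regularity in the space variable is assumed, and in this generality the representation fails for every $\kappa>2$ and every $1<p\leq\kappa-1$. For scalar problems, and for isotropic growth, it holds for all $p>1$.
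\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the lower semicontinuous envelope $\overline E$, for the $L^p_\mu$-norm, of
\begin{equation}\label{intro}
\int_X L(x,\Nm u(x))d\mu(x),\qquad u\in\WW.
\end{equation}
Here $(X,d,\mu)$ is a compact doubling length space with a $(1,p)$-Poincar\'e inequality, $\Nm$ is the Cheeger gradient, and $L:X\times\MM\to[0,\infty]$ is a Borel integrand on $m\times N$ matrices. The integrand need not be convex, and its infinite values describe constraints on the gradient.

The case of $p$-growth was treated in \cite{AHM15}. For unbounded integrands, Anza Hafsa and Mandallena \cite[Theorem 2.7]{AHM16} showed that $\overline E$ is, on its domain, the integral of $\widehat{\Qc_\mu L}(x,\xi):=\liminf_{t\to1^-}\Qc_\mu L(x,t\xi)$, where
$$
\Qc_\mu L(x,\xi):=\limsup_{\rho\to0}\inf\left\{\fint_{Q_\rho(x)}L(y,\xi+\Nm w)d\mu:w\in W^{1,p}_{\mu,0}(Q_\rho(x);\RR^m)\right\}.
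$$
They take $L$ radially uniformly upper semicontinuous (ru-usc, a notion from \cite{AH10}) and comparable to an integrand $G$ satisfying \eqref{G1}--\eqref{G3} below. With $\mathcal G(u):=\int_XG(x,\Nm u)d\mu$, they also require the following:
\begin{enumerate}[label=(H\arabic*)]
\item $p>\kappa$, where $\kappa=\log_2C_d$ and $C_d$ is the doubling constant;
\item $\mathcal G$ and its lower semicontinuous envelope have the same effective domain;
\item if $\mathcal G(u)<\infty$ then, for $\mu$-a.e. $x$,
\begin{equation}\label{leb}
\lim_{\rho\to0}\fint_{Q_\rho(x)}\big|G(y,\Nm u(x))-G(x,\Nm u(x))\big|d\mu(y)=0.
\end{equation}
\end{enumerate}
An extension to $\Gamma$-convergence appears in \cite{AHM24}.

We remove (H2) and (H3), and find the exact range of exponents that replaces (H1). Theorem \ref{main} states that
$$
\overline E(u,A)=\int_A\Rc_\mu L(x,\Nm u(x))d\mu(x)
$$
for every $u\in\WW$ and every open set $A$, provided that $p>\kappa-1$. The density $\Rc_\mu L$ is given by the cell formula \eqref{RL}. If $m=1$, or if $G$ is isotropic, any $p>1$ is allowed. Under (H3) we recover the density $\widehat{\Qc_\mu L}$ in this larger range (Corollary \ref{cor}), and the result extends to $\Gamma$-limits (Theorem \ref{gamma}). Conversely, for every real $\kappa>2$ and every $1<p\leq\kappa-1$, there is an example with $m=2$ in which $\overline E$ is not an integral functional at all (Theorem \ref{sharp}). The ru-usc condition cannot be omitted either (Proposition \ref{ruusc}).

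In $\RR^N$, the assumption $p>N$ goes back to M\"uller \cite{Mul87} and is used for nonconvex integrands in \cite{AHM11,DG16}. Ruf and Sch\"affner \cite{RS23} lowered it to $p>N-1$ in the homogenization of convex finite-valued integrands, by means of cut-off functions that vary only on well-chosen spheres, as in \cite{BCD16,BS21}. They also removed it under a monotonicity condition on the rows of $\xi$, which is automatic for $m=1$. Aruta, Prinari and Solombrino \cite{APS26} reach all $p>1$ for nonconvex integrands with isotropic doubling growth, by truncation. These works allow $G$ to oscillate, whereas our $G$ is fixed. As far as we know, Theorem \ref{main} for $p\leq N$ and Theorem \ref{sharp} are new in $\RR^N$ as well.

We borrow both devices, good spheres and truncation. Since spheres in $X$ carry no Sobolev inequality, we select them through an estimate of Hausdorff content. The other ingredient is a construction of recovery sequences from infinitely many generations of overlapping balls. It needs no comparison function of finite energy, and this is why (H2) and (H3) disappear.

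The paper is organized as follows. Section 2 contains the statements and Section 3 the tools. The positive results are proved in Section 4, and the counterexamples are built in Section 5.

\subsubsection*{Notation}
We write $Q_\rho(x)$ and $\overline Q_\rho(x)$ for open and closed balls, $\mathcal O(X)$ for the family of open sets, and $w_Q=\fint_Qw\,d\mu$ for mean values. On matrices, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. The norm of $L^p_\mu(X)$ is $\|\cdot\|_p$, and $\Lip f(x)$ is the pointwise upper Lipschitz constant. The letter $C$ denotes constants that may change from line to line.

\section{Main results}

\subsection{Setting of the problem}
Let $1<p<\infty$. Let $(X,d)$ be a compact length space, not reduced to a point, with a doubling Radon measure $\mu$ and a weak $(1,p)$-Poincar\'e inequality. We fix any $\kappa>0$ for which there is $c_0>0$ with
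\begin{equation}\label{dim}
\mu(Q_s(y))\geq c_0(s/\rho)^\kappa\mu(Q_\rho(x))\quad\text{whenever }y\in Q_\rho(x)\text{ and }0<s\leq\rho.
\end{equation}
The choice $\kappa=\log_2C_d$ is always possible. In an Ahlfors regular space one can take the dimension. The space $\WW$, the gradient $\Nm$ and the charts $(X_k,\pi^k)$ are recalled in \S\ref{spaces}. For $u\in\WW$ and $A\in\mathcal O(X)$ put
$$
E(u,A):=\int_AL(x,\Nm u)d\mu,\qquad \overline E(u,A):=\inf\Big\{\liminf_{n\to\infty}E(u_n,A):\|u_n-u\|_p\to0\Big\},
$$
where the $u_n$ belong to $\WW$.

\subsection{Growth and ru-usc conditions}
Let $G:X\times\MM\to[0,\infty]$ be Borel. We assume that there are $c,r>0$, $\gamma\geq1$ and $g\in L^1_\mu(X)$ such that, for all $x\in X$, $\xi,\zeta\in\MM$ and $t\in]0,1[$,
\begin{gather}
G(x,\xi)\geq c|\xi|^p,\label{G1}\\
G(x,\xi)\leq g(x)\quad\text{if }|\xi|\leq r,\label{G2}\\
G(x,t\xi+(1-t)\zeta)\leq\gamma\big(1+G(x,\xi)+G(x,\zeta)\big).\label{G3}
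\end{gather}
The integrand $L$ has $G$-growth if, for some $\alpha,\beta>0$,
\begin{equation}\label{L1}
\alpha G\leq L\leq\beta(1+G).
\end{equation}
It is ru-usc if there are $a\in L^1_\mu(X;]0,\infty])$ and $\Delta(t)\geq0$, with $\Delta(t)\to0$ as $t\to1^-$, such that for all $x$, all $\xi$ and all $t<1$ close to $1$,
\begin{equation}\label{L2}
L(x,t\xi)\leq L(x,\xi)+\Delta(t)\big(a(x)+L(x,\xi)\big).
\end{equation}
These are the hypotheses of \cite{AHM16} other than (H1)--(H3).

\subsection{Integral representation theorem}
Without (H3), affine boundary values may have infinite cost, so we replace them by closeness in the mean. For $x\in X$, $\xi\in\MM$ and $\rho,\delta>0$, let
\begin{equation}\label{cell}
\mm^k(x,\xi,\rho,\delta):=\inf\left\{\fint_{Q_\rho(x)}L(y,\Nm v)d\mu:\fint_{Q_\rho(x)}|v-\xi\pi^k|^pd\mu<(\delta\rho)^p\right\},
\end{equation}
with $v$ ranging over $\WW$. For $x\in X_k$ define
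\begin{equation}\label{RL}
\Rc_\mu L(x,\xi):=\sup_{\delta>0}\ \inf_{0<\rho<\delta}\mm^k(x,\xi,\rho,\delta).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{G1}--\eqref{L2} and one of the following conditions{\rm:}
\begin{enumerate}[label={\rm(\alph*)}]
\item $p>\kappa-1$;
\item $m=1$;
\item there is $\lambda\in]0,1]$ such that $G(x,B\xi)\leq\gamma(1+G(x,\xi))$ for all $x$, all $\xi$ and all $m\times m$ matrices $B$ with $\|B\|\leq\lambda$.
\end{enumerate}
Then $\Rc_\mu L$ is Borel and lower semicontinuous in $\xi$, and
$$
\overline E(u,A)=\int_A\Rc_\mu L(x,\Nm u(x))d\mu(x)\quad\text{for all }u\in\WW\text{ and }A\in\mathcal O(X).
$$
\end{theorem}

Condition (c) holds whenever $G(x,\xi)$ is a nondecreasing function of $|\xi|$, doubling or not, finite or not.

\begin{corollary}\label{cor}
In the setting of Theorem {\rm\ref{main}}, suppose that $X$ has a single chart $\pi$, so that $\Nm(\xi\pi)=\xi$ a.e. for every $\xi\in\MM$. If $\mathcal G(u)<\infty$ and \eqref{leb} holds a.e., then
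$$
\Rc_\mu L(x,\Nm u(x))=\lim_{t\to1^-}\Qc_\mu L(x,t\Nm u(x))\quad\text{for }\mu\text{-a.e. }x.
$$
In particular, under {\rm(H2)} and {\rm(H3)}, $\overline E(u,X)=\int_X\widehat{\Qc_\mu L}(x,\Nm u)d\mu$ if $\mathcal G(u)<\infty$, and $\overline E(u,X)=\infty$ otherwise.
\end{corollary}

\begin{remark}
The proof in \cite{AHM16} uses that the constant matrix $\Nm u(x)$ is a $\mu$-gradient on all of $X$, see \cite[Proposition 3.7(d)]{AHM16}. Cheeger's theorem gives this only on the chart containing $x$, so we make it explicit through the assumption of a single chart. Theorem \ref{main} does not need it.
\end{remark}

We obtain Theorem \ref{main} as the constant case of a result on sequences. Given integrands $L_n$, define $E_n$ and $\mm^k_n$ as above and, for $x\in X_k$,
$$
\Rc^-(x,\xi):=\sup_{\delta>0}\inf_{\rho<\delta}\liminf_{n\to\infty}\mm^k_n(x,\xi,\rho,\delta),\qquad
\Rc^+(x,\xi):=\sup_{\delta>0}\inf_{\rho<\delta}\limsup_{n\to\infty}\mm^k_n(x,\xi,\rho,\delta).
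$$

\begin{theorem}\label{gamma}
Assume \eqref{G1}--\eqref{G3} and one of {\rm(a)}, {\rm(b)}, {\rm(c)}. Let $L_n$ be Borel integrands satisfying \eqref{L1} and \eqref{L2} uniformly in $n$, where $a=a_n$ may depend on $n$ and is bounded in $L^1_\mu(X)$. Then, for the $L^p_\mu$-norm and for all $u\in\WW$ and $A\in\mathcal O(X)$,
\begin{align}
\Gamma\text{-}\liminf_{n\to\infty}E_n(u,A)&\geq\int_A\Rc^-(x,\Nm u)d\mu,\label{lower}\\
\Gamma\text{-}\limsup_{n\to\infty}E_n(u,A)&\leq\int_A\Rc^+(x,\Nm u)d\mu.\label{upper}
\end{align}
Moreover $\Rc^-=\Rc^+$ along a subsequence. Along it, $E_n(\cdot,A)$ $\Gamma$-converges to an integral functional for every $A\in\mathcal O(X)$.
\end{theorem}

\subsection{Optimality}
We say that $\overline E$ has an integral representation if $\overline E(u,X)=\int_X\Psi(x,u,\Nm u)d\mu$ for some Borel $\Psi\geq0$ and all $u$ with $E(u,X)<\infty$. If $\kappa\leq2$, then (a) holds for all $p>1$. For every other $\kappa$ it is the best possible condition.

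\begin{theorem}\label{sharp}
Let $\kappa>2$, $1<p\leq\kappa-1$ and $m\geq2$. There are an Ahlfors $\kappa$-regular space $X$ as above, and integrands $G,L$ satisfying \eqref{G1}--\eqref{L2}, for which $\overline E$ has no integral representation. The function $G(x,\cdot)$ is convex, lower semicontinuous and even in each row. If $\kappa$ is an integer, $X$ is a box in $\RR^\kappa$ with Lebesgue measure.
\end{theorem}

\begin{proposition}\label{ruusc}
Let $X=[0,1]^2$, $m=3$ and $p>1$. There are $x$-independent integrands $G,L$ satisfying \eqref{G1}--\eqref{L1}, with $G$ convex, for which $\overline E$ has no integral representation.
\end{proposition}

\begin{remark}
The example of Theorem \ref{sharp} satisfies (H2) and the row condition of \cite{RS23}, but it relies on a rough dependence of $G$ on $x$. We do not know whether (a) can be weakened when (H3) is imposed, for instance when $G$ does not depend on $x$.
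\end{remark}

\section{Auxiliary results}

In Sections 3 and 4 we normalize $\mu(X)=1$ and fix one of the conditions (a), (b), (c).

\subsection{Cheeger-Sobolev spaces}\label{spaces}
We use the following standard facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item (See \cite{Che99,Kei04}.) There are a countable Borel partition $\{X_k\}$ of $X$ and Lipschitz maps $\pi^k:X\to\RR^{N(k)}$, $N(k)\leq N$, with the following property. For every Lipschitz $f$ and a.e. $x\in X_k$ there is a unique $D_\mu f(x)\in\RR^{N(k)}$ with
$$
f(y)=f(x)+D_\mu f(x)\cdot(\pi^k(y)-\pi^k(x))+o(d(x,y)).
$$
We regard $\RR^{N(k)}$ as a subspace of $\RR^N$. As usual, the charts are normalized so that $C_0^{-1}\Lip f\leq|D_\mu f|\leq C_0\Lip f$ a.e., with $C_0\geq1$. Also $D_\mu f=0$ a.e. on any measurable set where $f$ is constant. The rows of $\Nm u$ are the $D_\mu u_i$.

\item (See \cite{Che99,FHK99}.) The completion $\WW$ of the Lipschitz maps for the norm $\|u\|_p+\|\Nm u\|_p$ is a reflexive space embedded in $L^p_\mu$. The product rule with Lipschitz functions, and the chain rule with $C^1$ maps of bounded derivative, extend to it by density. The space $W^{1,p}_{\mu,0}(A;\RR^m)$ is the closure of the Lipschitz maps vanishing outside $A$. Its elements and their gradients vanish a.e. outside $A$.

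\item (See \cite{HK00,BB11}.) Since $X$ is a length space, for every ball $Q$ of radius $\rho$,
$$
\fint_Q|w-w_Q|^pd\mu\leq C\rho^p\fint_Q|\Nm w|^pd\mu.
$$
If $w\in W^{1,p}_{\mu,0}(Q;\RR^m)$ and $\rho$ is less than a fixed constant, the same holds with $w_Q$ replaced by $0$.

\item (See \cite{Buc99}.) One has $\mu(Q_\rho(x)\setminus Q_{\tau\rho}(x))\leq\varpi(\tau)\mu(Q_\rho(x))$ for all $x$ and $\rho$, where $\varpi(\tau)\to0$ as $\tau\to1^-$. In particular spheres are $\mu$-null.

\item (See \cite{HKST15}.) The Vitali covering theorem holds for $\mu$, and so does the Lebesgue differentiation theorem for functions and for measures.
\end{enumerate}

Let $u\in\WW$. Applying (P3) to $u-\xi\pi^k$ at $p$-Lebesgue points of $\Nm u$ and $\Nm\pi^k$, we find for a.e. $x\in X_k$ constants $b_\rho\in\RR^m$ such that
\begin{equation}\label{diff}
\fint_{Q_\rho(x)}|u-b_\rho-\xi\pi^k|^pd\mu=o(\rho^p),\qquad\xi=\Nm u(x).
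\end{equation}

\subsection{The cell formulas}

\begin{lemma}\label{meas}
The functions $\Rc^\pm$ are Borel and lower semicontinuous in $\xi$. They coincide along a subsequence.
\end{lemma}

\begin{proof}
Let $\ell_k$ be a Lipschitz constant of $\pi^k$. Suppose that $Q_{\rho'}(x')\subset Q_\rho(x)$, and let $\theta:=\mu(Q_\rho(x))/\mu(Q_{\rho'}(x'))$. Adding the constant $(\xi'-\xi)\pi^k(x')$ to a competitor in \eqref{cell}, we get
\begin{equation}\label{comp}
\mm^k_n(x',\xi',\rho',\delta')\leq\theta\,\mm^k_n(x,\xi,\rho,\delta)\quad\text{if}\quad\theta^{1/p}\delta\rho/\rho'+\ell_k|\xi-\xi'|\leq\delta'.
\end{equation}
Fix $k$. Let $\phi^\pm_\delta$ be the infima over $\rho<\delta$ in the definition of $\Rc^\pm$, regarded as functions on $X\times\MM$. They increase as $\delta$ decreases.

Taking $\rho'=\rho-d(x,x')$ in \eqref{comp} and using (P4), we see that the upper semicontinuous envelope of $\phi^\pm_{2\delta}$ lies between $\phi^\pm_{2\delta}$ and $\phi^\pm_\delta$. So $\Rc^\pm$ is, on $X_k\times\MM$, a countable supremum of upper semicontinuous functions. Using the same ball on both sides gives $\phi^\pm_{2\delta}(x,\xi)\leq\phi^\pm_\delta(x,\xi')$ when $\ell_k|\xi-\xi'|\leq\delta$. This proves lower semicontinuity in $\xi$.

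Let $D\subset X$ be countable and dense. Extract a subsequence along which $\mm^k_n(x',\xi',\rho',\delta')$ converges in $[0,\infty]$ for all $k$, all $x'\in D$ and all rational $\xi',\rho',\delta'$. Let $x$, $\xi$, $\rho<\delta$ and $\eta>1$ be given. By (P4) and \eqref{comp} there are such parameters, with $\delta<\delta'<2\delta$, and a radius $\rho''$ with $Q_{\rho''}(x)\subset Q_{\rho'}(x')\subset Q_\rho(x)$, such that for all $n$,
$$
\mm^k_n(x,\xi,\rho'',2\delta)\leq\eta\,\mm^k_n(x',\xi',\rho',\delta')\leq\eta^2\,\mm^k_n(x,\xi,\rho,\delta).
$$
Hence $\phi^+_{2\delta}\leq\phi^-_\delta$ along this subsequence.
\end{proof}

\subsection{Convex sets on which $G$ is controlled}
For a finite set $\Xi\subset\MM$, let $\Kc(\Xi)$ be the convex hull of $\Xi\cup\{|\zeta|\leq r\}$. In case (c) we add to the generators all $B\xi$ with $\xi\in\Xi$ and $\|B\|\leq\lambda$, so that $B\Kc(\Xi)\subset\Kc(\Xi)$ for such $B$. In the other cases we set $\lambda:=1$. The set $\Kc(\Xi)$ is compact.

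\begin{lemma}\label{conv}
There is a constant $C$, independent of $\Xi$, such that for all $y\in X$ and $\zeta\in\Kc(\Xi)$,
$$
|\zeta|\leq r+\max_{\xi\in\Xi}|\xi|\quad\text{and}\quad G(y,\zeta)\leq C\Big(1+g(y)+\sum_{\xi\in\Xi}G(y,\xi)\Big).
$$
\end{lemma}

\begin{proof}
Both bounds hold for the generators. By Carath\'eodory's theorem, $\zeta$ is a convex combination of $mN+1$ generators, so it suffices to apply \eqref{G3} $mN$ times.
\end{proof}

\subsection{Level sets}
The next estimate is a form of the classical comparison between capacity and Hausdorff content, compare \cite[Theorem 5.9]{HeK98}. It is the only place where (a) is used.

\begin{lemma}\label{content}
Let $p>\kappa-1$, $Q=Q_\rho(x)$, $0<s<\rho$ and $h>0$. Let $w\in\WW$ satisfy $\fint_Q|w|^pd\mu\leq c_0(s/\rho)^\kappa(h/2)^p$. Then $Q_{\rho-s}(x)\cap\{|w|>h\}$ is covered, up to a null set, by countably many open balls whose radii satisfy
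$$
\sum_ir_i\leq Ch^{-p}s^{p+1-\kappa}\rho^\kappa\fint_Q|\Nm w|^pd\mu.
$$
\end{lemma}

\begin{proof}
Let $y$ be a Lebesgue point of $w$ in this set, and put $s_j:=2^{-j}s$. By \eqref{dim} we have $|w_{Q_s(y)}|\leq h/2$. By doubling and (P3),
$$
\frac h2\leq\sum_{j\geq0}\big|w_{Q_{s_{j+1}}(y)}-w_{Q_{s_j}(y)}\big|\leq C\sum_{j\geq0}s_j\Big(\fint_{Q_{s_j}(y)}|\Nm w|^pd\mu\Big)^{1/p}.
$$
The series $\sum_j(s_j/s)^{(p+1-\kappa)/p}$ converges. Hence some $j$ satisfies
$$
s_j^p\fint_{Q_{s_j}(y)}|\Nm w|^pd\mu\geq C^{-1}h^p(s_j/s)^{p+1-\kappa}.
$$
Using \eqref{dim} again, we obtain
$$
s_j\leq Ch^{-p}s^{p+1-\kappa}\frac{\rho^\kappa}{\mu(Q)}\int_{Q_{s_j}(y)}|\Nm w|^pd\mu.
$$
These balls lie in $Q$. By the $5r$-covering lemma, a disjoint subfamily covers all such $y$ after dilation by $5$. Summing over this subfamily gives the result.
\end{proof}

\subsection{A gluing lemma}
Let $\|\cdot\|_*$ be the $L^p_\mu$-norm in case (a), and the $L^\infty_\mu$-norm in cases (b) and (c). Put $C_1:=1/r+2/\lambda$. In the next lemma it is essential that the sets $F$ and $S$ do not depend on $V$.

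\begin{lemma}\label{glue}
For every $\eps\in]0,1[$ and $M\geq1$ there is $\delta=\delta(\eps,M)\in]0,1]$ with the following property. Let $Q=Q_\rho(x)$, and let $u,v\in\WW$ and a measurable $\omega\geq0$ satisfy
\begin{equation}\label{hypglue}
\fint_Q\big(\omega+|\Nm(v-u)|^p\big)d\mu\leq M,\qquad\fint_Q|v-u|^pd\mu\leq(\delta\rho)^p.
\end{equation}
Then there are disjoint measurable sets $F,S\subset Q$ with
\begin{equation}\label{FS}
\mu(Q\setminus F)\leq\eps\mu(Q),\qquad\int_S\omega\,d\mu\leq\eps\mu(Q),
\end{equation}
and, for each $\Lambda>0$, a number $\sigma>0$, such that the following holds. Whenever $V\in\WW$ satisfies $\|\Nm(V-u)\|_p\leq\Lambda$ and $\|V-u\|_*\leq\sigma$, there is $V'\in V+W^{1,p}_{\mu,0}(Q;\RR^m)$ such that, almost everywhere{\rm:}
\begin{enumerate}[label={\rm(\roman*)}]
\item in $Q$, $|V'-u|\leq|V-u|+|v-u|$ in case {\rm(a)}, and $|V'-u|\leq|V-u|+\rho$ in cases {\rm(b)} and {\rm(c)};
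\item $\Nm V'=\Nm v$ in $F$, and $\Nm V'=\Nm V$ outside $F\cup S$;
\item for $y\in S$, if $\Nm v(y)\in\Xi$ and $\Nm V(y)\in\Theta\Kc(\Xi)$ with $\Theta\geq1$, then $\Nm V'(y)\in(1+C_1\eps)\Theta\Kc(\Xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To obtain (iii) it is enough to have, a.e. in $S$,
\begin{equation}\label{form}
\Nm V'=\theta\Nm v+(1-\theta)\Nm V+B(\Nm v-\Nm V)+\zeta,
\end{equation}
where $\theta\in[0,1]$, $|\zeta|\leq\eps$, $\|B\|\leq\eps$, and $B=0$ except in case (c). Indeed, the first two terms add up to an element of $\Theta\Kc(\Xi)$. The third lies in $(2\eps/\lambda)\Theta\Kc(\Xi)$, and the last in $(\eps/r)\Kc(\Xi)$.

Choose $\tau\in]0,1[$ with $\varpi(\tau)\leq\eps/2$ and an integer $q\geq2M/\eps$. Put
$$
l:=\frac{1-\tau}{2q},\qquad h:=\frac{\eps l\rho}{4C_0},\qquad z:=v-V.
$$
Divide $[\tau\rho,(1+\tau)\rho/2[$ into $q$ intervals of length $l\rho$. For one of them, say $I=[s_1,s_2[$, the annulus $S_0:=\{y:d(x,y)\in I\}$ satisfies $\int_{S_0}\omega\,d\mu\leq\eps\mu(Q)/2$.

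\smallskip
\emph{Case} (a). Take $F:=Q_{s_1}(x)$ and $S:=S_0$. Then \eqref{FS} holds.

Apply Lemma \ref{content} to $v-u$ with $s=s_0\rho$ and $s_0\leq(1-\tau)/2$. The bound on the sum of the radii is $C(h/\rho)^{-p}s_0^{p+1-\kappa}M\rho$. It is at most $l\rho/8$ for some $s_0$ depending only on $\eps$ and $M$. We then fix $\delta=\delta(\eps,M)$ so that the hypothesis of that lemma is met. Next apply the lemma to $V-u$. Choosing first $s$ and then $\sigma$ small, in terms of $\eps$, $Q$ and $\Lambda$, we get the same bound $l\rho/8$.

Thus $S_0\cap\{|z|>2h\}$ is covered a.e. by balls $Q_{r_i}(y_i)$ with $\sum_ir_i\leq l\rho/4$. The set
$$
I':=I\setminus\bigcup_i\big]d(x,y_i)-r_i,\,d(x,y_i)+r_i\big[
$$
has Lebesgue measure $|I'|\geq l\rho/2$. Define
$$
\psi(y):=\frac{\big|I'\cap[d(x,y),\infty[\,\big|}{|I'|}.
$$
This function equals $1$ on $F$, vanishes outside $F\cup S$, is $2/(l\rho)$-Lipschitz, and is constant on each $Q_{r_i}(y_i)$. Therefore $|z\otimes D_\mu\psi|\leq4C_0h/(l\rho)=\eps$ a.e. The map $V':=V+\psi z$ satisfies (i), (ii) and \eqref{form}.

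\smallskip
\emph{Cases} (b) \emph{and} (c). Let $H:=\exp(2/\eps)$. For each $b>0$ there is a $C^1$ map $T_b:\RR^m\to\RR^m$ such that:
\begin{itemize}
\item $T_b(z)=z$ for $|z|\leq b$, $DT_b(z)=0$ for $|z|\geq Hb$, and $|T_b|\leq Hb$;
\item $DT_b=\theta\,{\rm Id}+B$ with $\theta\in[0,1]$ and $\|B\|\leq\eps$, and $B=0$ in case (b).
\end{itemize}
In case (b), take a primitive of a suitable continuous function with values in $[0,1]$. In case (c), take $T_b(z):=\phi(\ln(|z|/b))z$, where $\phi$ is smooth and monotone, $\phi=1$ on $]-\infty,0]$, $\phi=0$ on $[2/\eps,\infty[$ and $|\phi'|\leq\eps$.

Let $b_j:=(4H)^{-j}h$ for $1\leq j\leq q$. The sets $S_j:=Q\cap\{b_j/2<|v-u|\leq2Hb_j\}$ are disjoint, so $\int_{S_j}\omega\,d\mu\leq\eps\mu(Q)/2$ for some $j$. With $b:=b_j$, put
$$
F:=Q_{s_1}(x)\cap\{|v-u|\leq b/2\},\qquad S:=(S_0\cup S_j)\setminus F,\qquad\sigma:=b/2.
$$
Since $b_q/\rho$ depends only on $\eps$ and $M$, Chebyshev's inequality gives \eqref{FS} for a suitable $\delta(\eps,M)$.

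Let $\psi$ be defined as before, with $I'=I$, and set $V':=V+\psi T_b(z)$. Then
$$
\Nm V'=\Nm V+\psi DT_b(z)(\Nm v-\Nm V)+T_b(z)\otimes D_\mu\psi.
$$
As $|T_b|\leq h\leq\rho$, we get (i) and \eqref{form}. On $F$ we have $\psi=1$ and $|z|\leq b$. Outside $F\cup S$, either $\psi=0$, or $\psi=1$ and $|z|\geq2Hb-b/2\geq Hb$. This gives (ii).
\end{proof}

\section{Proof of the integral representation theorems}

We prove Theorem \ref{gamma} in six steps. Fix $u\in\WW$ and $A\in\mathcal O(X)$.

\medskip
\noindent{\bf Step 1: the lower bound.}
We use the blow-up method of \cite{FM92}. Let $u_n\to u$ in $L^p_\mu$ with $\liminf_nE_n(u_n,A)<\infty$. Along a subsequence realizing this lower limit, the measures $\mathbf 1_AL_n(\cdot,\Nm u_n)\mu$ converge weakly-$*$ to a measure $\nu$.

Let $x\in A\cap X_k$ be a point where \eqref{diff} holds and $\nu$ is differentiable with respect to $\mu$. Put $\xi:=\Nm u(x)$ and fix $\delta>0$. For every small $\rho$, the map $u_n-b_\rho$ is admissible in \eqref{cell} when $n$ is large. Hence
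\begin{equation}\label{blow}
\limsup_{\rho\to0}\liminf_{n\to\infty}\mm^k_n(x,\xi,\rho,\delta)\leq\lim_{\rho\to0}\frac{\nu(\overline Q_\rho(x))}{\mu(Q_\rho(x))}=\frac{d\nu}{d\mu}(x).
\end{equation}
So $\Rc^-(x,\Nm u(x))\leq\frac{d\nu}{d\mu}(x)$ a.e. in $A$. Since $\nu(X)=\liminf_nE_n(u_n,A)$, this proves \eqref{lower}.

\medskip
\noindent{\bf Step 2: good balls.}
Set $f(x):=\Rc^+(x,\Nm u(x))$. To prove \eqref{upper} we may assume that $f\in L^1_\mu(A)$. Call a ball $Q\subset A$ \emph{$\eps$-good} if, for all large $n$, there is $v\in\WW$ such that
\begin{equation}\label{good}
E_n(v,Q)\leq\int_Qf\,d\mu+\eps\mu(Q)
\end{equation}
and such that \eqref{hypglue} holds with $\omega=G(\cdot,\Nm v)$, some $M$, and $\delta=\delta(\eps,M)$. We claim that, for each $\eps\in]0,1[$, a.e. $x\in A$ is the center of arbitrarily small $\eps$-good balls.

Let $x\in X_k$ be a Lebesgue point of $f$ and of $|\Nm u|^p$ at which \eqref{diff} holds. By \eqref{G1} and \eqref{L1} there is $M=M(x)$ such that, on small balls centered at $x$, \eqref{good} implies the first inequality in \eqref{hypglue}. Let $\delta'\leq\delta(\eps,M)/2$. By the definition of $\Rc^+$ there is $\rho<\delta'$ with
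$$
\limsup_{n\to\infty}\mm^k_n(x,\Nm u(x),\rho,\delta')<f(x)+\eps/2.
$$
For large $n$, take a corresponding competitor and add $b_\rho$ to it. If $\delta'$ is small enough, the resulting map satisfies \eqref{good} and, by \eqref{diff}, the second inequality in \eqref{hypglue}.

\medskip
\noindent{\bf Step 3: covering by generations of balls.}
Fix $t\in]\frac12,1[$ close to $1$, and $\eps\in]0,1[$ with $\exp(C_1\eps)\leq1/t$. Put $\Phi:=1+f+g$. Choose $\eps_k\in]0,2^{-k}\eps]$ so that $\int_Z\Phi\,d\mu\leq2^{-k}\eps$ whenever $Z\subset A$ and $\mu(Z)\leq3\eps_k$. Finally set
$$
\Lambda:=2r+3\|\Nm u\|_p+2\Big(\frac1{c\alpha}\Big(1+\int_A\Phi\,d\mu\Big)\Big)^{1/p}.
$$
We construct by induction open sets $O_k$ and finite families $\mathcal F_k$ of balls, starting from $O_1:=A$.

Given $O_k$, choose $\rho_k\in]0,2^{-k}\eps]$ such that $\rho_k\leq2^{-k}\sigma_Q$ for every ball $Q$ of the earlier generations, where $\sigma_Q$ is defined below. By Step 2 and Vitali's theorem, there is a finite family $\mathcal F_k$ of disjoint $\eps_k$-good balls in $O_k$, of radii at most $\rho_k$, that covers $O_k$ up to measure $\eps_k$. For each $Q\in\mathcal F_k$ choose a map $v_Q$ as in Step 2, as follows.
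\begin{itemize}
\item If $k=1$, we fix any $n$ that is large enough for all balls of $\mathcal F_1$, and use this $n$ in \eqref{good}. The rest of the construction depends on $n$.
\item If $k\geq2$, we use any index that is large enough for $Q$.
\end{itemize}
In both cases \eqref{L1} gives
\begin{equation}\label{Gbound}
\int_QG(y,\Nm v_Q)d\mu\leq\frac1\alpha\int_Q\Phi\,d\mu.
\end{equation}
Lemma \ref{glue}, with parameter $\eps_k$ and the above $\Lambda$, provides $F_Q$, $S_Q$ and $\sigma_Q$. Let $F_k:=\bigcup_{Q\in\mathcal F_k}F_Q$. Since $\mu(O_k\setminus F_k)\leq2\eps_k$, there is an open set $O_{k+1}$ with $O_k\setminus F_k\subset O_{k+1}\subset O_k$ and $\mu(O_{k+1})\leq3\eps_k$. This completes the induction.

We have $A\setminus(F_1\cup\dots\cup F_k)\subset O_{k+1}$, so the sets $F_k$ cover almost all of $A$. Moreover
\begin{equation}\label{tail}
\sum_{k\geq2}\int_{O_k}\Phi\,d\mu\leq\eps.
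\end{equation}
By \eqref{FS}, \eqref{Gbound} and \eqref{tail}, the function
$$
\Upsilon:=\sum_{Q\in\mathcal F_1}\mathbf 1_{S_Q}G(\cdot,\Nm v_Q)+\sum_{k\geq2}\sum_{Q\in\mathcal F_k}\mathbf 1_QG(\cdot,\Nm v_Q)
$$
satisfies $\int_A\Upsilon\,d\mu\leq(1+1/\alpha)\eps$.

\medskip
\noindent{\bf Step 4: gluing from small scales to large scales.}
Fix $J\geq1$ and put $V_{J+1}:=u$. For $k=J,\dots,1$, apply Lemma \ref{glue} with $V=V_{k+1}$ in each ball $Q\in\mathcal F_k$. Call the result $V'_Q$, and set
$$
V_k:=V_{k+1}+\sum_{Q\in\mathcal F_k}(V'_Q-V_{k+1}).
$$
We check by descending induction that the lemma applies. Suppose that $V_k$ has been constructed. Property (i) gives
\begin{equation}\label{close}
\|V_k-u\|_*\leq\rho_k+\dots+\rho_J.
\end{equation}
This is at most $\sigma_Q$ for every $Q\in\mathcal F_{k-1}$. Next, let $\Xi$ consist of $\Nm u(y)$ and of the $\Nm v_Q(y)$ with $y\in Q\in\mathcal F_k\cup\dots\cup\mathcal F_J$. Since $\prod_j(1+C_1\eps_j)\leq1/t\leq2$, properties (ii) and (iii) give $\Nm V_k(y)\in2\Kc(\Xi)$ for a.e. $y$. By Lemma \ref{conv},
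$$
|\Nm V_k|\leq2r+2|\Nm u|+2\Big(\sum_{j=k}^J\sum_{Q\in\mathcal F_j}\mathbf 1_Q|\Nm v_Q|^p\Big)^{1/p}.
$$
With \eqref{G1}, \eqref{Gbound} and \eqref{tail}, this yields $\|\Nm(V_k-u)\|_p\leq\Lambda$. So the induction continues.

Write $U_J:=V_1$. The sequence $\{U_J\}$ is bounded in $\WW$, and $\|U_J-u\|_p\leq\eps$ by \eqref{close}.

\medskip
\noindent{\bf Step 5: letting the number of generations tend to infinity.}
By (ii), for every $J$,
\begin{equation}\label{core}
\Nm U_J=\Nm v_Q\quad\text{a.e. in }F_Q,\text{ for each }Q\in\mathcal F_1.
\end{equation}
For a.e. $y\in A\setminus F_1$, let $k(y)\geq2$ be the first $k$ such that $y\in F_k$. Let $\Xi(y)$ be the set of matrices $\Nm v_Q(y)$, where either $Q\in\mathcal F_{k(y)}$ and $y\in F_Q$, or $Q\in\mathcal F_j$ with $j<k(y)$ and $y\in S_Q$. This finite set does not depend on $J$, and $\sum_{\xi\in\Xi(y)}G(y,\xi)\leq\Upsilon(y)$.

If $J\geq k(y)$, then $\Nm V_{k(y)}(y)\in\Xi(y)$ by (ii). Applying (ii) and (iii) to the generations $k(y)-1,\dots,1$, we obtain
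\begin{equation}\label{rest}
t\Nm U_J(y)\in\Kc(\Xi(y))\quad\text{for all }J\geq k(y).
\end{equation}

Let $U$ be the weak limit of a subsequence of $\{U_J\}$. Then $\|U-u\|_p\leq\eps$. By Mazur's lemma, $\Nm U$ is the a.e. limit of convex combinations of the $\Nm U_J$ with arbitrarily large indices. The pointwise constraints \eqref{core} and \eqref{rest} are closed and convex, so $U$ satisfies them too.

\medskip
\noindent{\bf Step 6: end of the proof.}
On $F_1$ we use \eqref{core}, \eqref{L2} and \eqref{good}. On $A\setminus F_1\subset O_2$, \eqref{rest}, Lemma \ref{conv} and \eqref{L1} give $L_n(\cdot,t\Nm U)\leq C(\Phi+\Upsilon)$. Therefore
$$
E_n(tU,A)\leq(1+\Delta(t))\Big(\int_Af\,d\mu+\eps\Big)+\Delta(t)\sup_j\|a_j\|_1+C\eps,
$$
where $C$ does not depend on $n$, $t$ or $\eps$. Also $\|tU-u\|_p\leq\eps+(1-t)\|u\|_p$. Such a map $U$ exists for every large $n$. A diagonal argument, with $\eps\to0$ and $t\to1^-$, gives \eqref{upper}.

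Together with Lemma \ref{meas}, this proves Theorem \ref{gamma}. For $L_n=L$ we have $\Rc^\pm=\Rc_\mu L$, and Theorem \ref{main} follows. \qed

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Put $f:=\Rc_\mu L(\cdot,\Nm u)$, which is integrable since $\overline E(u,X)\leq E(u,X)<\infty$. Apply Step 1 to a sequence realizing $\overline E(u,X)=\int_Xf\,d\mu$. Then $f\leq d\nu/d\mu$ and $\nu(X)=\int_Xf\,d\mu$, so $f=d\nu/d\mu$ a.e. By \eqref{blow}, for a.e. $x$,
\begin{equation}\label{allrho}
\limsup_{\rho\to0}\mm^1(x,\Nm u(x),\rho,\delta)\leq f(x)\quad\text{for all }\delta>0.
\end{equation}
Fix a Lebesgue point $x$ of $a$ and $g$ at which \eqref{leb} and \eqref{allrho} hold, with $f(x)<\infty$. Write $\xi:=\Nm u(x)$ and $\Pi:=1+g(x)+G(x,\xi)$. We may assume that $\Pi<\infty$.

\smallskip
\emph{Upper estimate for $\Qc_\mu L$.} Fix $t<1$, and $\eps\in]0,1[$ with $t(1+C_1\eps)\leq1$. By \eqref{allrho}, for every small ball $Q=Q_\rho(x)$ there is $v$ with $\fint_QL(y,\Nm v)d\mu\leq f(x)+\eps$ to which Lemma \ref{glue} applies, with $\xi\pi$ in the role of both $u$ and $V$, and with $\omega=G(\cdot,\Nm v)$. We test $\Qc_\mu L(x,t\xi)$ with $w:=t(V'-\xi\pi)$.

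The matrix $t\xi+\Nm w$ equals $t\Nm v$ on $F$. It belongs to $\Kc(\{\xi,\Nm v\})$ on $S$, and equals $t\xi$ elsewhere. By \eqref{L2}, Lemma \ref{conv}, \eqref{FS} and \eqref{leb},
$$
\Qc_\mu L(x,t\xi)\leq(1+\Delta(t))(f(x)+\eps)+\Delta(t)a(x)+C\eps\Pi.
$$
Letting $\eps\to0$ and then $t\to1^-$, we get $\limsup_{t\to1^-}\Qc_\mu L(x,t\xi)\leq f(x)$.

\smallskip
\emph{Comparison at a fixed matrix.} Let $\zeta\in\MM$, and let $O_\zeta$ be the open set of points near which $G(\cdot,\zeta)$ is integrable. We claim that
\begin{equation}\label{fixed}
\Rc_\mu L(\cdot,\zeta)\leq\Qc_\mu L(\cdot,\zeta)\quad\text{a.e. in }O_\zeta.
\end{equation}
For rational $b>0$, let $Z^*$ be a measurable hull of $Z:=O_\zeta\cap\{\Qc_\mu L(\cdot,\zeta)<b\}$. Let $A$ be an open set with $\overline A\subset O_\zeta$. By Vitali's theorem, almost all of $Z\cap A$, and hence of $Z^*\cap A$, is covered by disjoint balls $Q_i\subset A$ of radii at most $\eps$, with maps $w_i\in W^{1,p}_{\mu,0}(Q_i;\RR^m)$ such that $\fint_{Q_i}L(y,\zeta+\Nm w_i)d\mu<b$. By (P3) and coercivity, $\|\sum_{i\leq j}w_i\|_p\leq C\eps$ for all $j$. Using $\zeta\pi+\sum_{i\leq j}w_i$ with $j$ large, and letting $\eps\to0$, we find
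$$
\int_A\Rc_\mu L(y,\zeta)d\mu=\overline E(\zeta\pi,A)\leq b\mu(A)+\int_{A\setminus Z^*}L(y,\zeta)d\mu.
$$
Differentiation gives $\Rc_\mu L(\cdot,\zeta)\leq b$ a.e. in $Z$, and \eqref{fixed} follows. From now on we assume that $x$ lies outside the exceptional sets of \eqref{fixed} for all rational $\zeta$.

\smallskip
\emph{Lower estimate for $\Qc_\mu L$.} Fix $s,t,\tau\in]0,1[$ close to $1$, and let $\zeta$ be rational and close to $ts\xi$. Then $\zeta\in\Kc(\{\xi\})$, so $x\in O_\zeta$ by \eqref{leb} and Lemma \ref{conv}. Let $\psi:X\to[0,1]$ be $1/((1-\tau)\rho)$-Lipschitz, equal to $1$ on $Q_{\tau\rho}(x)$ and to $0$ outside $Q_\rho(x)$. For $w\in W^{1,p}_{\mu,0}(Q_{\tau\rho}(x);\RR^m)$, put
$$
w':=tw+\psi\,(ts\xi-\zeta)(\pi-\pi(x))\in W^{1,p}_{\mu,0}(Q_\rho(x);\RR^m).
$$
On $Q_{\tau\rho}(x)$ we have $\zeta+\Nm w'=t(s\xi+\Nm w)$. On the rest of $Q_\rho(x)$,
$$
|\zeta+\Nm w'-ts\xi|\leq\frac{C|\zeta-ts\xi|}{1-\tau}\leq(1-t)r
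$$
if $\zeta$ is close enough to $ts\xi$, and then $\zeta+\Nm w'\in\Kc(\{\xi\})$. Minimizing over $w$ and letting $\rho\to0$, we obtain
$$
\Rc_\mu L(x,\zeta)\leq\Qc_\mu L(x,\zeta)\leq(1+\Delta(t))\Qc_\mu L(x,s\xi)+\Delta(t)a(x)+C\varpi(\tau)\Pi.
$$
Now let successively $\zeta\to ts\xi$, $\tau\to1^-$, $t\to1^-$ and $s\to1^-$. Since $\Rc_\mu L(x,\cdot)$ is lower semicontinuous, we get $f(x)\leq\liminf_{s\to1^-}\Qc_\mu L(x,s\xi)$.

This proves the first assertion. The second follows because $\overline E(\cdot,X)$ dominates $\alpha$ times the lower semicontinuous envelope of $\mathcal G$.
\end{proof}

\section{Proof of the optimality results}

Both examples use the same test. For every $s\in\RR$, the pairs $\{s,-s\}$ and $\{|s|,-|s|\}$ coincide. So if $s$ is a coordinate on $X$, and $u^h$ is a map having $h(s)$ as one component, the others being fixed, then an integral representation forces
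\begin{equation}\label{test}
\overline E(u^s,X)+\overline E(u^{-s},X)=\overline E(u^{|s|},X)+\overline E(u^{-|s|},X),
\end{equation}
provided that the four maps have finite energy.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
The nonlocal effect will be carried by thin fibers, as in the homogenization of fibered media \cite{BeBo98}. We take $m=2$. Further components can be added without constraints.

\smallskip
\emph{The space.} Let $(Y,\nu)$ be a compact geodesic Ahlfors $(\kappa-1)$-regular space with $\nu(Y)=1$ and a weak $(1,1)$-Poincar\'e inequality. We take the unit cube if $\kappa$ is an integer, and a Laakso space \cite{Laa00} otherwise. Let $X:=[-2,2]\times Y$, with points $x=(s,y)$, the maximum metric and the product measure. It is geodesic and Ahlfors $\kappa$-regular. It supports a weak $(1,1)$-Poincar\'e inequality, as one sees by treating the two variables in turn.

Put $e:=\partial_s\pi^k$ on $X_k$. By (P1), $\partial_sf=D_\mu f\cdot e$ a.e. for Lipschitz $f$. Taking $f=b\cdot\pi^k$ with $b$ rational shows that $|e|\leq C_0$ a.e., and we modify $e$ on a null set so that this holds everywhere. By density and Fubini's theorem, every $f\in W^{1,p}_\mu(X)$ has, for a.e. $y$, a representative that is absolutely continuous in $s$ with derivative $D_\mu f\cdot e$. In the Euclidean case $e$ is the first basis vector.

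\smallskip
\emph{The fibers.} For $y_0\in Y$ and small $\varrho>0$, the Lipschitz function
$$
\phi(y):=\min\left\{1,\frac{\big(\ln(\sqrt\varrho/d(y,y_0))\big)^+}{\ln(1/\sqrt\varrho)}\right\}
$$
equals $1$ on $Q_\varrho(y_0)$, vanishes outside $Q_{\sqrt\varrho}(y_0)$, and satisfies $\int_Y(\Lip\phi)^{\kappa-1}d\nu\leq C|\ln\varrho|^{2-\kappa}$. Since $p\leq\kappa-1$ and $\kappa>2$, both $\phi$ and $\Lip\phi$ tend to $0$ in $L^p_\nu$ as $\varrho\to0$.

Let $\{y_j\}$ be dense in $Y$. We can thus choose balls $B_j=Q_{r_j}(y_j)$ and Lipschitz functions $\phi_j:Y\to[0,1]$ such that
$$
\phi_j=1\text{ on }B_j,\qquad\|\phi_j\|_{L^p_\nu}+\|\Lip\phi_j\|_{L^p_\nu}\leq2^{-j},\qquad\sum_j\nu(Q_{2r_j}(y_j))\leq\frac18.
$$
The set $O:=\bigcup_jB_j$ is open and dense in $Y$. The function $\Phi_n:=\sup_{j>n}\phi_j$, viewed on $X$, is a monotone limit of Lipschitz functions with norms at most $C2^{-n}$ in $W^{1,p}_\mu(X)$. So it belongs to this space and obeys the same bound.

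\smallskip
\emph{The integrands.} Let $\xi_1,\xi_2$ be the rows of $\xi$. For $x=(s,y)$, let $\mathcal C_x$ be the set of $\xi$ satisfying
$$
|\xi_1|\leq2C_0,\qquad|\xi_2|\leq2C_0\ \text{ if }|s|>1,\qquad|\xi_1\cdot e(x)|+|\xi_2\cdot e(x)|\leq1\ \text{ if }y\in O.
$$
This set is closed, convex, even in each row, and contains a ball about $0$ independent of $x$. Put $G(x,\xi):=|\xi|^p$ on $\mathcal C_x$ and $G(x,\xi):=\infty$ elsewhere. For some $\alpha\in]0,1]$ to be fixed below, put
$$
L(x,\xi):=\alpha G(x,\xi)+\big(1-|\xi_1\cdot e(x)|\big)^+.
$$
Then \eqref{G1}--\eqref{L1} hold, and \eqref{L2} holds because $L(x,t\xi)\leq L(x,\xi)+1-t$. We apply \eqref{test} to the maps $u^h:=(0,h(s))$, which have finite energy.

\smallskip
\emph{Proof that $\overline E(u^{\pm s},X)\geq3$.} Let $(v_n,w_n)\to(0,\pm s)$ in $L^p_\mu$, with finite energies. By (P3) and telescoping, a bounded gradient on an open set gives a locally Lipschitz representative there, with controlled constant. Hence $v_n$ is Lipschitz on $X$, and the $w_n$ are equicontinuous near $\{|s|=3/2\}$, where they converge uniformly. For a.e. $y\in O$, the third constraint gives
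$$
\int_{-3/2}^{3/2}|\partial_sv_n(s,y)|ds\leq3-\big|w_n(\tfrac32,y)-w_n(-\tfrac32,y)\big|\leq\eta_n,
$$
where $\eta_n\to0$ does not depend on $y$. The left side is the total variation of $v_n(\cdot,y)$. It is lower semicontinuous in $y$ because $v_n$ is continuous. The bound holds on a dense subset of $Y$, so it holds for every $y\in Y$. Therefore $E((v_n,w_n),X)\geq3-\eta_n$.

\smallskip
\emph{Proof that $\overline E(u^{\pm|s|},X)\leq5/2$.} By symmetry we treat $u^{|s|}$. Let $\chi_n:Y\to[0,1]$ be Lipschitz, equal to $0$ on $\bigcup_{j\leq n}B_j$ and to $1$ outside $\bigcup_{j\leq n}Q_{2r_j}(y_j)$. Let $\varsigma_n(s)$ be a sawtooth function that vanishes for $|s|\geq1$ and has $|\varsigma_n'|=1$ a.e. in $]-1,1[$. We take its amplitude so small that
$$
v_n(s,y):=\chi_n(y)\varsigma_n(s)
$$
is $2$-Lipschitz and $|v_n|\leq1/n$. Put
$$
w_n(s,y):=|s|+\Phi_n(y)(1-|s|)^+.
$$
Then $(v_n,w_n)\to u^{|s|}$ in $L^p_\mu$, with gradients bounded in $L^p_\mu$.

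The first two constraints clearly hold. For the third, note that $|\partial_sv_n|\leq1$ and $|\partial_sw_n|\leq1$, so it suffices that one of them vanish. If $|s|>1$, or if $y\in B_j$ with $j\leq n$, then $\partial_sv_n=0$. If $|s|<1$ and $y\in B_j$ with $j>n$, then $\partial_sw_n=0$.

Finally, $|\partial_sv_n|=1$ a.e. outside a set of measure at most $2+\frac14$. So $E((v_n,w_n),X)\leq\frac94+C\alpha$, with $C$ independent of $n$ and $\alpha$. We fix $\alpha$ so that $C\alpha\leq\frac14$.

The left side of \eqref{test} is now at least $6$, and its right side is at most $5$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{ruusc}]
Write $u=(w,z)$, with $w$ valued in $\RR^2$ and $z$ scalar, and correspondingly $\xi=(\eta,\zeta)$. Let $I$ be the $2\times2$ identity matrix. The set
$$
\mathcal D:=\big\{\eta:|\eta-bI|\leq b/2\text{ for some }b\in[0,2]\big\}
$$
is a compact convex neighborhood of $I$, and $\|\eta\|^2\leq3\det\eta$ on $\mathcal D$. Let $G$ and $L$ be infinite outside $(\mathcal D-I)\times[-2,2]^2$. On this set put $G(\xi):=|\xi|^p$ and
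$$
L(\xi):=\begin{cases}3+\zeta_1&\text{if }\eta=-I,\\ 3-\zeta_1&\text{otherwise.}\end{cases}
$$
Then \eqref{G1}--\eqref{L1} hold.

If $E(u,X)<\infty$, the map $w+{\rm id}$ is quasiregular in the open square. A quasiregular map on a domain is either constant or has positive Jacobian a.e., see \cite[Chapter II]{Ric93}. Hence $E(u,X)$ is one of the two numbers $3\pm\int_X\partial_1z\,dx$.

For $w=-{\rm id}$ the sign is $+$, and for $w=-t\,{\rm id}$ with $0<t<1$ it is $-$. The integral $\int_X\partial_1z\,dx$ is continuous along $L^p$-convergent sequences of finite energy, which are equi-Lipschitz. It follows that, if $|\nabla z|\leq1$,
$$
\overline E\big((-{\rm id},z),X\big)=3-\Big|\int_X\partial_1z\,dx\Big|.
$$
With $s:=x_1-\frac12$ and $u^h:=(-{\rm id},h(s))$, the two sides of \eqref{test} are $4$ and $6$.
\end{proof}

\end{document}
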